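\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The splitting lemmas for functionals\\ without second derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much of the Gromoll--Meyer splitting lemma survives when no second order hypothesis is made. Consider a functional on a separable reflexive Banach space whose derivative is of class $(S)_+$. At every isolated critical point, after one negative square is added, it is topologically equivalent to a function of finitely many variables plus the square of a Hilbert norm. The extra square cannot be omitted, even for a $C^{1,\alpha}$ functional on Hilbert space. It is not needed, and the critical point need not be isolated, if a finite dimensional reduction exists. This gives a splitting lemma in $W^{1,p}_0$ for the $p$-area functionals, $1<p<\infty$. We also prove a splitting lemma for Lipschitz convex--concave functionals of arbitrary index. It yields G.~Lu's splitting theorem without its hypotheses on an auxiliary Banach space, and with a bi-Lipschitz chart.
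\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let a $C^2$ functional on a Hilbert space have a Fredholm Hessian at a critical point. The splitting lemma \cite{GM, Ch} gives a local homeomorphism which turns it into
\begin{equation}\label{e:1.1}
\|u^+\|^2-\|u^-\|^2+\cL^\circ(z),
\end{equation}
with $z$ in a finite dimensional space. The energies of quasilinear problems seldom meet these hypotheses. On $W^{m,2}$ they are usually not $C^2$. On $W^{m,p}$ with $p\ne2$ their Hessian, if it exists, is not Fredholm.

Lu \cite[Theorem 2.1]{Lu1} obtained (\ref{e:1.1}) for continuously directionally differentiable functionals on a Hilbert space $H$. He assumed that the gradient restricts to a differentiable self-map of a dense Banach space $X\subset H$, and he imposed regularity and spectral conditions on its derivative. In \cite{Lu2} he treated $C^1$ functionals whose gradient is G\^ateaux differentiable on a dense subspace $X$; there the degenerate case requires $X=H$. Versions with parameters are in \cite{Lu3}. Other low regularity results are due to Ioffe and Schwartzman \cite{IS} and to Duc, Hung and Khai \cite{DHK}. All these theorems rest on a Hessian or on a monotonicity condition which replaces it.

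For functionals of $p$-Laplace type, Cingolani, Degiovanni and Vannella \cite{CV, CDV} constructed a finite dimensional reduction and computed critical groups. Morse homology in this setting is developed in \cite{AS, ACS}. The introduction of \cite{CDV} notes the lack of a general Banach space counterpart of the Gromoll--Meyer theorem, and we know of no normal form for these functionals in $W^{1,p}_0$.

The functionals in \cite{Lu1, Lu2, CDV} share a first order property: locally their derivative is of class $(S)_+$. This alone makes the critical groups of an isolated critical point finitely generated \cite{CD}. So the natural question is:
\begin{quote}
{\it Does the $(S)_+$ property alone imply a splitting lemma at an isolated critical point?}
\end{quote}
We show that the answer is no (Theorem~\ref{th:2.6}), and that it becomes yes after one negative square is added (Theorem~\ref{th:2.5}). Theorems~\ref{th:2.1} and \ref{th:2.3} give splittings without the extra square, at critical points which need not be isolated.

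\subsection{Notions and terminology}
We write $\theta$ for the origin of any space and $B_E(r)$, $\bar B_E(r)$ for the open and closed balls about it. Every functional $\cL$ is defined on an open neighborhood $V$ of $\theta$ and satisfies $\cL(\theta)=0$. Two functionals are {\it equivalent} if one is the composition of the other with an origin-preserving homeomorphism between neighborhoods of the origins.

We call $\cL$ {\it continuously directionally differentiable} if $(u,v)\mapsto D\cL(u)[v]$ exists and is continuous. Then $\cL$ is locally Lipschitz and has a locally bounded G\^ateaux derivative $\cL'$. This derivative is {\it of class $(S)_+$} if, for points of $V$,
$$u_n\rightharpoonup u\ \hbox{ and }\ \limsup\cL'(u_n)[u_n-u]\le0\quad\hbox{imply}\quad u_n\to u.$$

A {\it cone function} is a $C^{1,1}$ function on $\R^k$, $k\ge0$, which is positively homogeneous of degree two and has no critical point except the origin.

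For a neighborhood $U$ of $\theta$ put $U^-=U\cap\{\cL<0\}$. The {\it link} of $\cL$ is the inverse system of the spaces $U^-$ under inclusion, up to isomorphism in the pro-homotopy category \cite{MS}. Equivalent functionals have the same link. The link {\it is a finite polyhedron} $K$ if it is isomorphic to the constant system $K$; we allow $K=\emptyset$.

\subsection{Method and overview}
The results are stated in Section~\ref{sec:2}. In Section~\ref{sec:3} we build a chart by sliding points along the hyperbolas $e^su^++e^{-s}u^-$. This linear flow has long served as a substitute for nondegeneracy \cite{Tr, AS}, and the convex--concave viewpoint is that of \cite{DHK, Lu1}.

Sections~\ref{sec:4} and \ref{sec:5} use a different method. The Galerkin argument of $(S)_+$ degree theory \cite{Br, Sk, CD} gives a descent flow with compact unstable set. The topology of Hilbert manifolds then turns homotopy information into homeomorphisms. The relation between unstable sets, shape and the Conley index which lies behind Section~\ref{sec:5} is due to Robbin and Salamon \cite{RS}.

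The counterexample in Section~\ref{sec:6} uses the $h$-cobordism theorem infinitely often. It is inspired by the finite dimensional work of Takens \cite{Ta} and King \cite{Ki} on the topological type of isolated critical points. The topological theorems that we quote are listed as (T1)--(T6) in Appendix~\ref{app:A}.

\section{Statements of main results}\label{sec:2}

Let $E=E^0\oplus E^+\oplus E^-$ be a topological direct sum of Banach spaces of arbitrary dimensions. Consider the following conditions.
\begin{enumerate}
\item[\bf (V1)] There is a nondecreasing $p:(0,\infty)\to(0,\infty)$ such that, for $x$ near $\theta$ and small $v\in E^\pm\setminus\{\theta\}$,
$$\pm\bigl[\cL(x+v)+\cL(x-v)-2\cL(x)\bigr]\ge p(\|v\|).$$
\item[\bf (V2)] $\cL(u^-)\le0\le\cL(u^+)$ for small $u^+\in E^+$ and $u^-\in E^-$.
\end{enumerate}

\begin{theorem}\label{th:2.1}
Let $\cL$ be Lipschitz near $\theta$ and satisfy {\rm (V1)} and {\rm (V2)}. For small $z\in E^0$ the function $\cL(z+\cdot)$ has a unique saddle point $h(z)$ near $\theta$ in $E^+\oplus E^-$. The map $h$ is continuous and $h(\theta)=\theta$. Put $\cL^\circ(z)=\cL(z+h(z))$. For small $\epsilon>0$ there is a homeomorphism
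$$\Phi(z,u^++u^-)=z+h(z)+e^{s}u^++e^{-s}u^-$$
from $B_{E^0}(\epsilon)\times(B_{E^+}(\epsilon)+B_{E^-}(\epsilon))$ onto an open neighborhood $W$ of $\theta$, where $s=s(z,u)$ is continuous for $u=u^++u^-\ne\theta$, such that
$$\cL\circ\Phi(z,u^++u^-)=\|u^+\|^2-\|u^-\|^2+\cL^\circ(z).$$
If moreover $\cL$ is $C^{1,1}$ and $p(t)=at^2$, then $s$ is bounded, the maps $h$, $\Phi$, $\Phi^{-1}$ are Lipschitz, and $\cL^\circ$ is $C^{1,1}$ with $d\cL^\circ(z)=\cL'(z+h(z))|_{E^0}$.
\end{theorem}

Next let $H$ be a Hilbert space and $X$ a dense linear subspace, on which no norm is given. Let $\cL$ be continuous on $V\subset H$ and assume:
\begin{enumerate}
\item[\bf (F)] For $x\in V\cap X$ and $v\in X$ the derivative $D\cL(x)[v]$ exists, and it vanishes if $x=\theta$. There are bounded self-adjoint operators $B(x)$ on $H$ with $\frac{d}{dt}\big|_{t=0}D\cL(x+tu)[v]=(B(x)u,v)_H$ for $u,v\in X$.
\item[\bf (D)] $B=P+Q$, where $Q(\theta)$ is compact. As $x\in X$ tends to $\theta$ in $H$, $P(x)\to P(\theta)$ strongly and $Q(x)\to Q(\theta)$ in norm. For some $C_0>0$ and all $x\in X$ near $\theta$, $(P(x)u,u)_H\ge C_0\|u\|^2$ on $H$.
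\end{enumerate}
Condition (D) is (D2)--(D4) of \cite{Lu1}. Let $H^0,H^+,H^-$ be the null, positive and negative spaces of $B(\theta)$, and put $\cL_0=\{\cL\le0\}$.

\begin{corollary}\label{cor:2.2}
Under {\rm (F)} and {\rm (D)}, $\cL$ is $C^{1,1}$ near $\theta$, and all conclusions of Theorem~\ref{th:2.1} hold with $E^*=H^*$. The Lipschitz constants of $h$ and $d\cL^\circ$ on $B_{H^0}(r)$ tend to $0$ with $r$.

Suppose also that $X$ is a Banach space, continuously embedded in $H$, that $H^0\oplus H^-\subset X$, and that $h$ is continuous into $X$. Then $\Phi$ restricts to a homeomorphism onto $W\cap X$ for the topology of $X$. With this topology on the first pair, the inclusion
$$(\cL_0\cap W\cap X,\ \cL_0\cap W\cap X\setminus\{\theta\})\hookrightarrow(\cL_0\cap W,\ \cL_0\cap W\setminus\{\theta\})$$
is a homotopy equivalence.
\end{corollary}

The hypotheses of \cite[Theorem 2.1]{Lu1} imply all those of this corollary; the one on $h$ follows from \cite[Lemma 3.1]{Lu1}. For the splitting itself we have dropped the norm on $X$, the map $A:V\cap X\to X$, and the conditions (F1), (C1), (C2), (D1) of that paper. We have also dropped the restriction $X=H$ in the splitting theorem of \cite{Lu2}. The last assertion strengthens \cite[Corollaries 2.5 and 2.11]{Lu1}, since it needs no extra smoothness, no isolatedness and no field of coefficients. As $\cL$ turns out to be $C^{1,1}$, the corollary overlaps with the theory of \cite{IS}.

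From now on there is no convexity and no Hessian. We assume only:
\begin{enumerate}
\item[\bf (S)] $E$ is a separable reflexive Banach space of infinite dimension, $\cL$ is continuously directionally differentiable, and $\cL'$ is of class $(S)_+$.
\end{enumerate}

\begin{theorem}\label{th:2.3}
Assume {\rm (S)}, and let $E=Z\oplus Y$ with $\dim Z<\infty$ and $Y$ closed. Suppose that $\theta$ is a local minimum of $\cL|_Y$. Suppose also that, for some $r>0$ and all small $z\in Z$, the function $Y\ni y\mapsto\cL(z+y)$ has at most one critical point in $\bar B_Y(r)$.

Then for small $z$ it has exactly one, $h(z)$, and $h$ is continuous. There is an origin-preserving homeomorphism $\Phi$ between neighborhoods of the origins of $Z\times\ell^2$ and $E$ such that $\Phi(z,w)\in z+Y$, $\Phi(z,\theta)=z+h(z)$ and
$$\cL\circ\Phi(z,w)=\cL(z+h(z))+\|w\|^2.$$
\end{theorem}

As an application let $\Omega\subset\R^N$ be a bounded smooth domain, $1<p<\infty$ and $\kappa>0$. Let $G\in C^2(\R)$ satisfy $|G'(t)|\le C(1+|t|^q)$ for some $q>0$, with $q<\frac{Np}{N-p}-1$ if $p<N$. Put
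$$f(u)=\frac1p\int_\Omega(\kappa^2+|\nabla u|^2)^{p/2}dx-\int_\Omega G(u)\,dx,\qquad u\in W^{1,p}_0(\Omega).$$
A critical point $u_0$ lies in $C^1(\overline\Omega)$. Its second variation is a quadratic form on $W^{1,2}_0(\Omega)$ with finite index $\mu$ and nullity $\nu$ \cite[\S2]{CDV}.

\begin{corollary}\label{cor:2.4}
At every critical point $u_0$, isolated or not, $f(u_0+\cdot)-f(u_0)$ is equivalent to $f^\circ(z)-|v|^2+\|w\|^2$ on $\R^\nu\times\R^\mu\times\ell^2$, with $f^\circ$ of class $C^{1,1}$. In particular the Morse lemma holds if $\nu=0$.
\end{corollary}

Our main result needs no reduction either.

\begin{theorem}\label{th:2.5}
Assume {\rm (S)}, and let $\theta$ be an isolated critical point of $\cL$.
\begin{enumerate}
\item[\bf (i)] $\cL$ is equivalent to $g(z)+\|w\|^2$ on $\R^k\times\ell^2$, for some $k$ and some cone function $g$, if and only if its link is a finite polyhedron. The homotopy type of this polyhedron then determines $\cL$ up to equivalence.
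\item[\bf (ii)] The link of the functional $\cL(u)-t^2$ on $E\times\R$ is always a finite polyhedron. Hence there are a cone function $g$ on some $\R^k$ and an origin-preserving local homeomorphism $\Phi=(\Phi_1,\Phi_2):\R^k\times\ell^2\to E\times\R$ with
$$\cL(\Phi_1(z,w))-\Phi_2(z,w)^2=g(z)+\|w\|^2.$$
\end{enumerate}
\end{theorem}

This applies, for instance, at every isolated critical point of $f$ when $\kappa=0$ and $G$ is merely $C^1$. The square $t^2$ is necessary:

\begin{theorem}\label{th:2.6}
There is a functional $\cL$ on $\ell^2$ with the following properties. It is of class $C^{1,\alpha}$ for every $\alpha<1$, the map $\nabla\cL-2I$ is compact, and $\theta$ is its only critical point. It is not equivalent to $g(z)+\|w\|^2$ on $\R^k\times\ell^2$ for any $k$ and any continuous $g$.
\end{theorem}

This functional satisfies (S). Finitely many negative squares can be absorbed into $g$, so it has no normal form (\ref{e:1.1}) of finite index.

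\section{Proofs of Theorem~\ref{th:2.1} and Corollary~\ref{cor:2.2}}\label{sec:3}

\begin{proof}[Proof of Theorem~\ref{th:2.1}]
Give $E^+\oplus E^-$ the norm $\max\{\|u^+\|,\|u^-\|\}$ and set $p(0)=0$. Fix a small $\rho>0$. For small $z$ consider $f_z(x,y)=\cL(z+x+y)$ on $\bar B_{E^+}(2\rho)\times\bar B_{E^-}(2\rho)$. It is convex in $x$ and concave in $y$.

\noindent{\bf Step 1} (saddle points). By (V1), maximizing sequences of $f_z(x,\cdot)$ are Cauchy. Their limit $y(x)$ satisfies
$$f_z(x,y(x))-f_z(x,y)\ge p(\|y-y(x)\|/2).$$
As $\cL$ is Lipschitz, $y(x)$ is continuous in $x$. The function $j(x)=f_z(x,y(x))$ inherits the convexity inequality in (V1), so it has a minimizer $x_0$. Put $y_0=y(x_0)$. For $x_t=x_0+t(x-x_0)$, $0<t<1$, we have
$$j(x_0)\le f_z(x_t,y(x_t))\le(1-t)j(x_0)+tf_z(x,y(x_t)).$$
Letting $t\to0$ gives $f_z(x,y_0)\ge j(x_0)$. So $h(z)=x_0+y_0$ is a saddle point, and (V1) yields
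\begin{equation}\label{e:3.1}
f_z(x,y_0)-f_z(x_0,y)\ge p(\|x+y-h(z)\|/2).
\end{equation}
Thus the saddle point is unique, and $h(\theta)=\theta$ by (V2). Let $h(z')=x_0'+y_0'$. Adding (\ref{e:3.1}) for $z$ and $z'$ we get
\begin{equation}\label{e:3.2}
2p(\|h(z)-h(z')\|/2)\le(f_z-f_{z'})(x_0',y_0)-(f_z-f_{z'})(x_0,y_0').
\end{equation}
The right side is $O(\|z-z'\|)$, so $h$ is continuous.

\noindent{\bf Step 2} (the chart). For small $z$ and $\|u\|\le\rho$ put
$$J_z(u)=\cL(z+h(z)+u)-\cL^\circ(z),\qquad q(u)=\|u^+\|^2-\|u^-\|^2,$$
and let $T_su=e^su^++e^{-s}u^-$. For $u=x+y$ and $\lambda>1$ close to $1$, convexity and concavity give
\begin{align*}
J_z(\lambda x+y/\lambda)-J_z(x+y/\lambda)&\ge(\lambda-1)[J_z(x+y/\lambda)-J_z(y/\lambda)],\\
J_z(x+y/\lambda)-J_z(x+y)&\ge(1-1/\lambda)[J_z(x)-J_z(x+y)].
\end{align*}
So the lower right derivative of $s\mapsto J_z(T_su)$ at $0$ is at least $J_z(x)-J_z(y)\ge p(\|u\|/2)$. Hence $J_z$ and $q$ both increase along $T_su$ at a rate at least $p_1(\|T_su\|)$, where $p_1(t)=\min\{p(t/2),2t^2\}$. Both are positive on $E^+\setminus\{\theta\}$ and negative on $E^-\setminus\{\theta\}$.

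Let $(F,G)$ be $(J_z,q)$ or $(q,J_z)$. Suppose that
$$0<\|u\|<\eta\le\rho/2,\qquad|F(u)|+|G(u)|<p_1(\eta)\log2.$$
We claim that $F(T_su)=G(u)$ for exactly one $s$ in the interval $\{s:\|T_su\|\le\rho\}$, and that $\|T_su\|<2\eta$ for this $s$. Uniqueness follows from monotonicity. For existence let $F(u)<G(u)$, the opposite case being symmetric, and let $s$ increase. If $u^+=\theta$, then $F(T_su)\to0>G(u)$. Otherwise the orbit crosses the shell $\eta\le\|\cdot\|\le2\eta$. This takes time at least $\log2$, so $F$ passes the value $G(u)$ before the crossing ends. The claim follows.

Denote the point $T_su$ by $\phi_z(u)$ in the first case and by $\psi_z(u)$ in the second, and put $\phi_z(\theta)=\psi_z(\theta)=\theta$. Both maps are defined on a ball $\|u\|<\epsilon_1$ independent of $z$. By strict monotonicity $s$ is continuous in $(z,u)$ for $u\ne\theta$. By the claim, both maps tend to $\theta$ with $u$, uniformly in $z$. By uniqueness, for small $\epsilon$ the map $\phi_z$ sends $\{\|u\|<\epsilon\}$ onto $\{\|v\|<\epsilon_1:\|\psi_z(v)\|<\epsilon\}$ with inverse $\psi_z$. So $\Phi(z,u)=z+h(z)+\phi_z(u)$ is the required homeomorphism.

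\noindent{\bf Step 3} (the $C^{1,1}$ case). Now the right side of (\ref{e:3.2}) is at most $C\|z-z'\|\,\|h(z)-h(z')\|$, so $h$ is Lipschitz. The derivative $\cL'(z+h(z))$ vanishes on $E^+\oplus E^-$. This gives the formula for $d\cL^\circ$ and, with constants $c,C>0$,
\begin{gather*}
\|J_z'(u)\|\le C\|u\|,\qquad|J_z(u)-J_{z'}(u)|\le C\|z-z'\|\,\|u\|,\\
c\|u^+\|^2-C\|u^-\|^2\le J_z(u)\le C\|u^+\|^2-c\|u^-\|^2.
\end{gather*}
By the last line, $F(T_su)=G(u)$ is impossible if $ce^{2|s|}>1$ and $Ce^{-2|s|}<1$. So $s$ is bounded.

For bounded $s$, the function $F(T_su)-G(u)$ increases in $s$ at a rate at least $c'\|u\|^2$, and its local Lipschitz constant in $(z,u)$ is $O(\|u\|)$. Therefore the local Lipschitz constant of $s(z,u)$ is $O(1/\|u\|)$, and that of $T_{s(z,u)}u$ is bounded on $\{u\ne\theta\}$. The maps $\phi$ and $\psi$ are continuous on convex domains, so they are Lipschitz.
\end{proof}

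\begin{proof}[Proof of Corollary~\ref{cor:2.2}]
By the uniform boundedness principle, $\|B(x_n)\|$ is bounded along every sequence $x_n\in X$ tending to $\theta$. So $\|B\|\le M$ on $X\cap B_H(r)$ for small $r$. For $x,x+u$ in this set and $v\in X$, (F) gives
$$D\cL(x+u)[v]-D\cL(x)[v]=\int_0^1(B(x+tu)u,v)_H\,dt.$$
Since $D\cL(\theta)=0$, $D\cL(x)$ is represented by a vector which is $M$-Lipschitz in $x$. By density and the continuity of $\cL$, its Lipschitz extension to $B_H(r)$ is the gradient of $\cL$. By density again,
\begin{equation}\label{e:3.3}
\inf_y(B(y)u,v)_H\le(\nabla\cL(x+u)-\nabla\cL(x),v)_H\le\sup_y(B(y)u,v)_H
\end{equation}
for all $x,x+u\in B_H(r)$ and $v\in H$, where $y$ ranges over $X\cap B_H(r)$.

The operator $B(\theta)$ is a compact perturbation of a coercive one. So $H^0\oplus H^-$ has finite dimension and $B(\theta)\ge a_0>0$ on $H^+$. We claim that for some $a>0$ and small $r$,
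\begin{equation}\label{e:3.4}
\pm(B(y)u,u)_H\ge a\|u\|^2\qquad(u\in H^\pm,\ y\in X\cap B_H(r));
\end{equation}
compare \cite[Lemma 3.4]{Lu1}. On $H^-$ this follows from strong convergence. For $H^+$, let $y_n\to\theta$, and let unit vectors $u_n\in H^+$ converge weakly to $u$. With $w_n=u_n-u$ we have
$$(B(y_n)u_n,u_n)_H\ge(B(\theta)u,u)_H+C_0\|w_n\|^2+o(1)\ge\min\{a_0,C_0\}+o(1).$$
This proves (\ref{e:3.4}). By (\ref{e:3.3}), (V1) holds with $p(t)=at^2$, and (V2) follows from $\nabla\cL(\theta)=\theta$.

On $H^0$ we have $\|B(y)v\|\le\omega(r)\|v\|$, where $\omega(r)\to0$ with $r$. Apply (\ref{e:3.3}) to two points $z+h(z)$ and $z'+h(z')$ of $B_H(r)$, and put $d=h(z')-h(z)$. For $v=d^+-d^-$ the middle term vanishes, so $a\|d\|\le\omega(r)\|z'-z\|$. Taking $v\in H^0$ shows that $d\cL^\circ$ has Lipschitz constant $O(\omega(r))$.

Under the additional hypotheses the three projections are bounded on $X$. Since $s$ is bounded, and continuous off $\{u=\theta\}$, the formula for $\Phi$ shows that $\Phi$ and $\Phi^{-1}$ preserve $X$ and are continuous in its topology. In the chart $\Phi$, the homotopy $(z,u^++u^-)\mapsto(z,tu^++u^-)$ retracts both pairs onto the same pair in the finite dimensional space $H^0\times H^-$.
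\end{proof}

\section{Proofs of Theorem~\ref{th:2.3} and Corollary~\ref{cor:2.4}}\label{sec:4}

In this section and the next we assume (S). Fix $R>0$ such that $\bar B_E(2R)\subset V$ and $\|\cL'\|\le\Lambda$ on this ball.

\begin{lemma}\label{lem:4.1}
Let $Y\subset E$ be a closed subspace and $r\le R$. Let $F\subset\bar B_Y(r)$ be closed and contain no critical point of $\cL|_Y$. Then there are $\sigma>0$ and a finite set $G\subset B_Y(2r)$ such that each $y\in F$ admits $v\in G$ with
$$\cL'(u)[y-v]>\sigma\quad\hbox{for all $u\in E$ with }\|u-y\|\le\sigma.$$
\end{lemma}

\begin{proof}
Let $(v_j)$ be dense in $B_Y(2r)$. If the lemma fails, there are $y_n\in F$ and points $u_{n,j}$, $j\le n$, with
$$\|u_{n,j}-y_n\|\le1/n,\qquad\cL'(u_{n,j})[y_n-v_j]\le1/n.$$
We may assume $y_n\rightharpoonup y\in\bar B_Y(r)$. Choose $j_n\le n$ with $v_{j_n}\to y$ and put $u_n=u_{n,j_n}$. Then $u_n\rightharpoonup y$ and $\limsup\cL'(u_n)[u_n-y]\le0$. Hence $y_n\to y\in F$. For fixed $j$ we now get $\cL'(y)[y-v_j]\le0$. As $y$ is interior to $B_Y(2r)$, it is a critical point of $\cL|_Y$, a contradiction.
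\end{proof}

We shall twice use the following observation.
\begin{enumerate}
\item[$(*)$] In an infinite dimensional Banach space, let a punctured neighborhood of $\theta$ be homeomorphic to $S\times(0,1)$, so that the sets $\{\theta\}\cup(S\times(0,t))$ form a neighborhood base of $\theta$. Then $S$ is contractible.
\end{enumerate}
Indeed, for small $t$ the homotopy equivalence $S\times(0,t)\hookrightarrow S\times(0,1)$ factors through a punctured ball, which is contractible.

\begin{proof}[Proof of Theorem~\ref{th:2.3}]
Shrink $r$ so that $r\le R$ and $\cL\ge0$ on $\bar B_Y(r)$.

\noindent{\bf Step 1} (the reduction). The $(S)_+$ property gives the following compactness. If $z_n\to z$ are small, $y_n\in\bar B_Y(r)$ and $\|\cL'(z_n+y_n)|_Y\|\to0$, then a subsequence of $(y_n)$ converges to a critical point of $\cL(z+\cdot)|_Y$.

The only critical point of $\cL|_Y$ in $\bar B_Y(r)$ is $\theta$. By Ekeland's principle and this compactness, $\cL\ge3c$ on the sphere $\{y\in Y:\|y\|=r/2\}$ for some $c>0$. Put
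$$O=\{y\in B_Y(r/2):\cL(y)<2c\},\qquad S=\{y\in B_Y(r/2):\cL(y)=2c\}.$$
Both $S$ and $O\cup S$ are closed. Choose $\epsilon$ so small that Lemma~\ref{lem:4.1} holds for $F=S$ with a constant $\sigma\ge\epsilon$, and that $\Lambda\epsilon<c/2$.

For $\|z\|\le\epsilon$ the infimum of $\cL(z+\cdot)$ on $O\cup S$ is less than $c/2$, while its values on $S$ exceed $3c/2$. By Ekeland's principle and compactness the infimum is attained at a critical point $h(z)\in O$. Put $\cL^\circ(z)=\cL(z+h(z))$. Compactness and uniqueness show that $h$ is continuous. They also show that $\|\cL'(z+y)|_Y\|$ has a positive lower bound on each set $\{\|z\|\le\epsilon,\ y\in\bar B_Y(r),\ \|y-h(z)\|\ge\rho\}$, $\rho>0$.

\noindent{\bf Step 2} (a flow with a fixed cross-section). There are a continuous nondecreasing function $\sigma_1>0$ on $(0,\infty)$ and a locally Lipschitz field $\xi(z,y)\in Y$, defined for $\|z\|<\epsilon$ and $y\in B_Y(r)\setminus\{h(z)\}$, such that $\|\xi\|\le1$ and
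$$\cL'(z+y)[\xi]>\sigma_1(\|y-h(z)\|),\qquad\cL'(y)[\xi]>0\ \hbox{ if }y\in S.$$
Indeed, these conditions are convex in $\xi$, so by a partition of unity it suffices to satisfy them locally by constant vectors. Near a point with $y\notin S$ use Step 1. Near a point with $y\in S$ use $(y-v)/3r$, with $v$ from Lemma~\ref{lem:4.1}.

For fixed $z$ consider $\dot y=-\xi(z,y)$. Orbits cross $S$ transversally into $O$ and then remain there. An orbit starting at distance $\rho$ from $h(z)$ stays at distance at least $\rho/2$ for a time $\rho/2$. Hence, for $y\in O\cup S$ and $\rho=\|y-h(z)\|>0$,
\begin{equation}\label{e:4.1}
\tfrac\rho2\,\sigma_1(\tfrac\rho2)\le\cL(z+y)-\cL^\circ(z)\le\Lambda\rho.
\end{equation}
Since $\cL$ is bounded on $z+O$, it follows that along each forward orbit $\cL(z+y)$ decreases to $\cL^\circ(z)$. It also follows that each backward orbit in $O\setminus\{h(z)\}$ reaches $S$ in finite time.

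For $x\in S$ and $0<t<\sqrt c$ let $\Gamma(z,x,t)=z+y$, where $y$ is the point of the orbit of $x$ with $\cL(z+y)=\cL^\circ(z)+t^2$. By transversality, $\Gamma$ is a homeomorphism of $B_Z(\epsilon)\times S\times(0,\sqrt c)$ onto
$$\{z+y:\|z\|<\epsilon,\ y\in O,\ 0<\cL(z+y)-\cL^\circ(z)<c\}.$$
By (\ref{e:4.1}), $t\to0$ if and only if $y-h(z)\to\theta$.

\noindent{\bf Step 3} (the cross-section). Near a noncritical point, a level set is a continuous graph over a closed hyperplane. So $S$ is an $\ell^2$-manifold by (T1). It is contractible by $(*)$, applied at $z=\theta$. By (T2) there is a homeomorphism $\iota$ from the unit sphere of $\ell^2$ onto $S$. Put $\Phi(z,w)=\Gamma(z,\iota(w/\|w\|),\|w\|)$ and $\Phi(z,\theta)=z+h(z)$. By Step 2 this is the required homeomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2.4}]
Put $\cL=f(u_0+\cdot)-f(u_0)$. The reduction of \cite[\S\S4--5]{CDV} provides the following facts. The derivative $\cL'$ is of class $(S)_+$ near $\theta$. There is a decomposition $W^{1,p}_0(\Omega)=Z\oplus Y$, with $\dim Z=\mu+\nu$ and $Y$ closed, such that for some $r>0$ and all small $z$ the function $\cL(z+\cdot)|_Y$ has exactly one critical point $h(z)$ in $\bar B_Y(r)$. This point is its minimizer there, and $h(\theta)=\theta$. The function $z\mapsto\cL(z+h(z))$ is $C^2$, and its Hessian at the critical point $\theta$ has index $\mu$ and nullity $\nu$.

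Now apply Theorem~\ref{th:2.3} to $\cL$, and then Theorem~\ref{th:2.1} to the reduced function on $Z$.
\end{proof}

\section{Proof of Theorem~\ref{th:2.5}}\label{sec:5}

Shrink $R$ so that $\theta$ is the only critical point in $\bar B_E(R)$.

\subsection{A flow with compact unstable set}\label{sec:5.1}
Let $r_n=2^{-n}R$, $n\ge0$. Apply Lemma~\ref{lem:4.1} with $Y=E$, $r=r_n$ and $F=\{r_n/2\le\|y\|\le r_n\}$ to get $\sigma_n$ and $G_n$. The open sets
$$\{u\in B_E(R):r_n/4<\|u\|<2r_n,\ \cL'(u)[u-v]>\sigma_n\},\qquad n\ge0,\ v\in G_n,$$
cover $B_E(R)\setminus\{\theta\}$. Combining the vectors $v$ by a partition of unity, we get a locally Lipschitz map $C$ on $B_E(R)\setminus\{\theta\}$ with
$$\|C(u)\|\le8\|u\|,\qquad\cL'(u)[u-C(u)]\ge\sigma(\|u\|),$$
where $\sigma>0$ is nondecreasing. Its values lie in the closed convex hull $\mathcal C$ of $\{\theta\}\cup\bigcup G_n$. This hull is compact, since the $G_n$ are finite and shrink to $\theta$.

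Solutions of $\dot u=C(u)-u$ satisfy
\begin{equation}\label{e:5.1}
e^{-9|t|}\le\frac{\|u(t)\|}{\|u(0)\|}\le e^{9|t|},\qquad u(t)\in e^{-t}u(0)+\mathcal C\quad(t\ge0).
\end{equation}
Put $\delta(\rho)=\frac19\sigma(\rho)\log2$. It follows that
\begin{equation}\label{e:5.2}
\begin{array}{c}\hbox{$\cL$ varies by at least $\delta(\rho)$ on any arc of an orbit}\\ \hbox{which meets both $B_E(\rho)$ and the complement of $B_E(2\rho)$.}\end{array}
\end{equation}

Fix $0<\varepsilon<\delta(R/4)/2$. A {\it track} is a maximal arc of an orbit which lies in $\{|\cL|\le\varepsilon\}$ and meets $B_E(R/4)$. By (\ref{e:5.2}), tracks stay in $B_E(R/2)$. Suppose that an orbit remains in $\{|\cL|\le\varepsilon\}\cap\bar B_E(R/2)$ for all positive, or all negative, times. Then $\cL$ converges along it and $\liminf\|u(t)\|=0$, so the orbit tends to $\theta$ by (\ref{e:5.2}). Hence there are three kinds of tracks:
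\begin{itemize}
\item {\it regular} tracks run from level $\varepsilon$ to level $-\varepsilon$;
\item {\it stable} tracks run from level $\varepsilon$ towards $\theta$;
\item {\it unstable} tracks run from $\theta$ to level $-\varepsilon$.
\end{itemize}

Let $M^\pm$ be the set of points of tracks at level $\pm\varepsilon$. It is open in that level set, so it is an $\ell^2$-manifold (possibly empty). Let $A^+\subset M^+$ and $A^-\subset M^-$ correspond to the stable and the unstable tracks. These sets are closed, and the regular tracks define a homeomorphism $\tau:M^-\setminus A^-\to M^+\setminus A^+$. By transversality, the point of a track at a given level depends continuously on the track's endpoint and on the level, and conversely.

\begin{lemma}\label{lem:5.1}
The set $A^-$ is compact. A sequence of points $u_n$ on tracks tends to $\theta$ if and only if $\cL(u_n)\to0$ and, for each neighborhood $N$ of $A^-$ in $M^-$, the track of $u_n$ is stable or ends in $N$ for all large $n$.
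\end{lemma}

\begin{proof}
Let $u_n\to\theta$ lie on tracks ending at $p_n\in M^-$. By (\ref{e:5.1}), a subsequence of $(p_n)$ converges to some $p$, and the time from $u_n$ to $p_n$ tends to infinity. By continuous dependence, the backward orbit of $p$ stays in $\{|\cL|\le\varepsilon\}\cap\bar B_E(R/2)$ for all time. So $p\in A^-$. This proves the ``only if'' part. It also proves compactness, because every unstable track contains points arbitrarily close to $\theta$.

Conversely, assume the two conditions. By compactness of $A^-$ and continuous dependence, the track of $u_n$ contains a point $u_n'$ with $u_n'\to\theta$. Since $\cL(u_n)-\cL(u_n')\to0$, (\ref{e:5.2}) gives $u_n\to\theta$.
\end{proof}

For an open neighborhood $N$ of $A^-$ in $M^-$ and $0<c\le\varepsilon$, let $W(N,c)$ consist of $\theta$ and all points with $|\cL|<c$ whose track is stable or ends in $N$. This set is open. At a point of a stable track this follows from Lemma~\ref{lem:5.1}, because nearby tracks pass close to $\theta$. By the same lemma these sets form a neighborhood base of $\theta$. Moreover $W(N,c)^-\cong N\times(-c,0)$, compatibly with inclusions. Thus, by (T4),
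\begin{equation}\label{e:5.3}
\hbox{the link of $\cL$ is the shape of the compact set $A^-$.}
\end{equation}

\subsection{Proof of (i)}
Assume that the link is a finite polyhedron $K$. We first show that $K$ determines $\cL$ up to equivalence. If $K=\emptyset$, then $\theta$ is a local minimum, and Theorem~\ref{th:2.3} with $Z=\{\theta\}$ shows that $\cL$ is equivalent to $\|w\|^2$. So let $K\ne\emptyset$.

A {\it collar function} on a space $N$ is a continuous $\varrho:N\to[0,1]$ together with a homeomorphism $\{\varrho>0\}\cong T\times(0,1]$ under which $\varrho$ is the second coordinate. For $0<r\le1$ it gives a homeomorphism $\kappa_r:N\to\{\varrho\le r\}$. This is the identity on $\{\varrho\le r/2\}$, and it maps each segment $\{x\}\times[r/2,1]$ linearly onto $\{x\}\times[r/2,r]$. The maps $\kappa_r$ and their inverses are jointly continuous in the point and in $r$.

\noindent{\bf Step 1} (neighborhoods of $A^-$). Embed $A^-$ as a Z-set in the Hilbert cube $I^\infty$. By (T1)--(T3) we may identify $M^-$ with an open subset of $I^\infty\times\ell^2$, so that $A^-$ becomes $A^-\times\{\theta\}$.

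Embed $K$ as a subpolyhedron of the boundary of a cube $I^m$. Then $K\times I^\infty$ is a Z-set in $I^m\times I^\infty\cong I^\infty$, and it has the shape of $K$. A regular neighborhood of $K$ in $I^m$ gives it a closed neighborhood with a collar function vanishing exactly on $K\times I^\infty$. The corresponding $T$ is a compact ANR.

By (\ref{e:5.3}) and (T4), the complements of $A^-$ and of $K\times I^\infty$ in the Hilbert cube are homeomorphic. A homeomorphism is proper, so it transports the collar. We obtain a closed neighborhood $U$ of $A^-$ in $I^\infty$ with frontier $T\times\{1\}$ and with a collar function $\varrho_U$ vanishing exactly on $A^-$.

After shrinking and rescaling, $N^-=U\times\bar B_{\ell^2}(1)$ lies in $M^-$. Put
$$\varrho(x,w)=\max\{\varrho_U(x),\|w\|\},\qquad\Sigma=\{\varrho=1\}.$$
The map $((x,w),r)\mapsto(\kappa_r(x),rw)$ is a homeomorphism $\Sigma\times(0,1]\to N^-\setminus A^-$. So $\varrho$ is a collar function on $N^-$. The sets $\{\varrho\le r\}$ form a neighborhood base of $A^-$, and each is a deformation retract of $N^-$. By (\ref{e:5.3}), $N^-\simeq K$.

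The space $\Sigma$ is covered by two open sets. One is the product of $\{\varrho_U<1\}$ with the unit sphere of $\ell^2$. The other is the product of $T$ with a closed ball of $\ell^2$ to which an open external collar is attached. By (T1) and (T2), $\Sigma$ and $N^-$ are $\ell^2$-manifolds. The compact set $A^-$ is a Z-set in $N^-$, so $\Sigma\simeq N^-\setminus A^-\hookrightarrow N^-$ is a homotopy equivalence. Thus $\Sigma$ is a strong deformation retract of $N^-$.

Put $N^+=A^+\cup\tau(N^-\setminus A^-)$ and identify $\tau(\Sigma)$ with $\Sigma$. Transport $\varrho$ by $\tau$ and extend it by $0$ on $A^+$. Tracks starting near a point of $A^+$ pass close to $\theta$. So Lemma~\ref{lem:5.1} shows that $\varrho$ is a collar function on $N^+$ and that $N^+\setminus\Sigma$ is open in $M^+$. Hence $N^+$ is an $\ell^2$-manifold. Being collared, $\Sigma$ is a Z-set in both $N^+$ and $N^-$.

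\noindent{\bf Step 2} (cone structure). Let $W$ consist of $\theta$ and all tracks meeting $N^+\cup N^-$. Extend $\varrho$ to be constant on these tracks, with $\varrho(\theta)=0$, and put $m=\max\{\varrho,|\cL|/\varepsilon\}$. By Lemma~\ref{lem:5.1}, $m$ is continuous, and the sets $\{m<r\}$ form a neighborhood base of $\theta$ in $E$. Let
$$\mathcal S=N^-\cup(\Sigma\times[-1,1])\cup N^+,$$
where $\Sigma\times\{\pm1\}$ is glued to $\Sigma\subset N^\pm$. Define $\lambda:\mathcal S\to[-1,1]$ to be $\pm1$ on $N^\pm$ and $s$ on $\Sigma\times\{s\}$.

For $x\in\mathcal S$ and $0<r\le1$, let $\Gamma(x,r)$ be the point at level $\varepsilon r\lambda(x)$ on the following track. If $x\in N^\pm$, take the track through $\kappa_r(x)$. If $x=(y,s)\in\Sigma\times[-1,1]$, take the track through $\kappa_r(y)$. These definitions agree on the overlaps.

For each $r$, the three pieces of $\mathcal S$ are mapped bijectively onto the three pieces
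$$\{\cL=-\varepsilon r,\ \varrho\le r\},\qquad\{|\cL|\le\varepsilon r,\ \varrho=r\},\qquad\{\cL=\varepsilon r,\ \varrho\le r\}$$
of $\{m=r\}$. On each piece, $\Gamma$ and its inverse are continuous, jointly with $r$. So $\Gamma:\mathcal S\times(0,1]\to W\setminus\{\theta\}$ is a homeomorphism, and
\begin{equation}\label{e:5.4}
m(\Gamma(x,r))=r,\qquad\cL(\Gamma(x,r))=\varepsilon r\lambda(x).
\end{equation}
By $(*)$, $\mathcal S$ is contractible. By Step 1 it deformation retracts onto $N^+$. Hence $N^+$ is contractible.

\noindent{\bf Step 3} (comparison). Let $\cL_1$ be another functional as in the theorem, possibly on another space, with link $K$. Carry out the construction for both with the same $\varepsilon$. Since $\Sigma\simeq K\simeq\Sigma_1$, (T2) gives a homeomorphism $\beta:\Sigma\to\Sigma_1$.

It extends to a homotopy equivalence $N^-\to N_1^-$, because $\Sigma$ and $\Sigma_1$ are deformation retracts. It extends to a homotopy equivalence $N^+\to N_1^+$, because both are absolute retracts. By (T3), it therefore extends to homeomorphisms $N^\pm\to N_1^\pm$. Together with $\beta\times{\rm id}$ on $\Sigma\times[-1,1]$, these give a homeomorphism $\hat\beta:\mathcal S\to\mathcal S_1$ preserving $\lambda$. By (\ref{e:5.4}), the map
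$$\Gamma(x,r)\mapsto\Gamma_1(\hat\beta(x),r),\qquad\theta\mapsto\theta,$$
is an equivalence between $\cL$ and $\cL_1$.

\noindent{\bf Step 4} (the model). Let $g$ be a cone function. Then $g(z)+\|w\|^2$ satisfies (S) and has $\theta$ as its only critical point. Its link is the compact manifold $\{g\le0\}\cap S^{k-1}$, which has the homotopy type of a finite polyhedron. This proves the ``only if'' part.

Conversely, embed $K$ in some $S^{k-1}$. Choose a smooth $\varphi$ on the sphere, with regular value $0$, such that $\{\varphi\le0\}$ is a regular neighborhood of $K$. Then $g(z)=|z|^2\varphi(z/|z|)$ is a cone function with the right link, and Step 3 applies. \hfill$\Box$

\subsection{Proof of (ii)}
The functional $\tilde\cL(u,t)=\cL(u)-t^2$ satisfies (S), and the origin is an isolated critical point. For an open neighborhood $U$ of $\theta$ in $E$, let $\mathcal Y(U)$ be the mapping cone of $U^-\hookrightarrow U$. It includes the cone point even if $U^-$ is empty. We use the standard fact that a metric space covered by two open sets is naturally homotopy equivalent to their homotopy pushout over the intersection.

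\noindent{\bf Step 1}. {\it The link of $\tilde\cL$ is the system $(\mathcal Y(U))_U$.}
Let $U=B_E(r)$ and $s=\sqrt{2\Lambda r}$. The sets $U\times(-s,s)$ form a neighborhood base of the origin. The part of $U\times(-s,s)$ where $\tilde\cL<0$ is covered by its two open subsets
$$O_\pm=\{(u,t):\tilde\cL(u,t)<0,\ \hbox{and either }\pm t>0\hbox{ or }\cL(u)<0\}.$$
Their intersection is $U^-\times(-s,s)$. Choose $t_1<s$ with $t_1>\sqrt{\Lambda r}$. Moving $t$ linearly to $\pm t_1$ retracts $O_\pm$ onto $U\times\{\pm t_1\}$, so $O_\pm$ is contractible. Therefore the projections
$$O_+\to U,\qquad O_+\cap O_-\to U^-,\qquad O_-\to\{\rm point\}$$
are homotopy equivalences. They induce a homotopy equivalence from the homotopy pushout to $\mathcal Y(U)$, which commutes with the inclusions as $r$ varies.

\noindent{\bf Step 2}. {\it This system is constant.}
Let $W'=W(N',c')\subset W=W(N,c)$ with $c'\le c$, and put $X=W'\cup W^-$. The open sets $W'$ and $W^-$ meet in $W'^-$. So $\mathcal Y(W')$ is homotopy equivalent, by inclusion, to the mapping cone of $W^-\hookrightarrow X$. It remains to see that $X\hookrightarrow W$ is a homotopy equivalence.

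Take a Lipschitz $\chi:\R\to[0,1]$ with $\chi=1$ on $[0,\infty)$ and $\chi=0$ on $(-\infty,-c'/2]$. The field $\chi(\cL(u))(C(u)-u)$ defines a continuous semiflow on $W$, fixing $\theta$, which preserves $W'$ and $W^-$. Let $B_E(\rho)\subset W'$. Outside $X$ we have $0\le\cL<c$, and $\cL$ decreases at a rate at least $\sigma(\rho)$. So at time $c/\sigma(\rho)$ all of $W$ has entered $X$. Thus $X\hookrightarrow W$ is a homotopy equivalence, and so is $\mathcal Y(W')\hookrightarrow\mathcal Y(W)$.

\noindent{\bf Step 3}. {\it Finiteness.}
The link of $\tilde\cL$ is therefore a single space $\mathcal Y=\mathcal Y(W)$, which has the homotopy type of a CW complex. By (\ref{e:5.3}) applied to $\tilde\cL$, it is the shape of a compact metric space. By (T4), the identity of $\mathcal Y$ factors up to homotopy through a finite polyhedron.

Choose $W'\subset B_E(r)\subset W$. By Step 2, $\mathcal Y$ is also dominated by $\mathcal Y(B_E(r))$. As the ball is contractible, this space is homotopy equivalent to the unreduced suspension of $B_E(r)^-$. The components of a suspension have free fundamental groups, hence so do those of $\mathcal Y$. By (T5), $\mathcal Y$ is homotopy equivalent to a finite polyhedron. Now (i) completes the proof. \hfill$\Box$

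\section{Proof of Theorem~\ref{th:2.6}}\label{sec:6}

The basic step changes the link without creating critical points.

\begin{lemma}\label{lem:6.1}
Let $g$ and $\hat g$ be cone functions on $\R^m$, $m\ge3$, whose restrictions to the unit sphere satisfy $\hat\varphi>\varphi$. Suppose that the inclusion of $\hat N=\{\hat\varphi\le0\}$ in $N=\{\varphi\le0\}$ has a contractible mapping cone. Then there are $R>0$ and a function $G(y,w)$ on $\R^m\times\R^3$ such that:
\begin{enumerate}
\item[\bf (a)] $\psi=G-g(y)-|w|^2$ has a bounded Lipschitz gradient and vanishes for $|y|\ge R$;
\item[\bf (b)] $G=\hat g(y)+|w|^2$ near the origin, and $G$ has no other critical point;
\item[\bf (c)] $\psi\ge0$ wherever $G<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, with $\chi'<0$ on $(1,2)$. With $r=|y|$ put $F_1=g+\chi(r)(\hat g-g)$. Then
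$$r\,\partial_rF_1=2F_1+r\chi'(r)(\hat g-g).$$
So the nonzero critical points of $F_1$ form a compact subset of $\{1<r<2,\ F_1>0\}$. Choose $\delta>0$ below their values, and $T>\max\{\delta,\max_{r\le2}F_1\}$. Since $0$ is a regular value of $\varphi$, we can choose $R>2$ so that $R^2\varphi$ has no critical value in $[0,T]$. Let $Y_c=\{F_1\le c,\ r\le R\}$.

The set $Y_T=\{g\le T,\ r\le R\}$ is star-shaped. The set $Y_\delta$ deformation retracts onto $Y_0$ by the second deformation lemma, using a field tangent to $\{r=R\}$. Now $Y_0\cap\{r<1\}$ is a cone over $\hat N$, while $Y_0\setminus\{0\}$ retracts radially onto a copy of $N$. So $Y_0$ has the homotopy type of the mapping cone of $\hat N\hookrightarrow N$. Thus $Y_\delta$ and $Y_T$ are contractible.

Put $F(y,w)=F_1(y)+|w|^2$. For $c=\delta,T$ let
$$Z_c=\{F\le c,\ r\le R\},\qquad L_c=\{F=c,\ r\le R\}.$$
Then $Z_c\simeq Y_c$ is contractible. The part of $L_c$ where $w=0$ has codimension three. Its complement is homeomorphic to $\{F_1<c,\ r\le R\}\times S^2$, which is simply connected. So $L_c$ is simply connected.

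Consider the compact cobordism $X=\{\delta\le F\le T,\ r\le R\}$. We have $Z_T=Z_\delta\cup X$ and $Z_\delta\cap X=L_\delta$. By van Kampen's theorem and excision, $X$ is simply connected and $H_*(X,L_\delta)=0$. The restriction of $F$ to the side $X\cap\{r=R\}$ has no critical point. By (T6) we can change $F$ inside $X$ to a function $G$ with no critical point in $X$. Its values on $X$ still lie in $[\delta,T]$, because its extrema are on $\partial X$. Properties (a)--(c) follow.
\end{proof}

Let $K$ be the Poincar\'e homology sphere with an open ball removed. It is a compact acyclic polyhedron. Its universal cover $\tilde K$ is $S^3$ with $120$ open balls removed, so $H_2(\tilde K)$ is free and nonzero. The projection $K^{n+1}\to K^n$ is a homology isomorphism and is onto on $\pi_1$. So its mapping cone is contractible.

\noindent{\bf Step 1} (construction). We construct inductively cone functions $g_n$ on $\R^{d_n}\subset\ell^2$, numbers $a_n>0$ and functionals $\cL_n$. Let $P_n$ be the projection onto $\R^{d_n}$, and put
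$$q_n(u)=g_n(P_nu)+\|u-P_nu\|^2,\qquad\Gamma_n=\{q_n<0\}.$$
We require that $\theta$ be the only critical point of $\cL_n$, that $\cL_n=q_n$ on $\{\|P_nu\|<a_n\}$, and that $\Gamma_n\simeq K^n$. Note that $\Gamma_n$ deformation retracts onto its intersection with any sphere about $\theta$ in $\R^m$, $m\ge d_n$. Start with $d_0=1$, $g_0(x)=x|x|$, $a_0=1$ and $\cL_0=q_0$.

Given the $n$th stage, take $m>d_n$ large and let $g=q_n|_{\R^m}$. By general position, the map $K^{n+1}\to K^n\simeq\Gamma_n\cap S^{m-1}$ is homotopic to an embedding. Let $\hat N\subset\Gamma_n\cap S^{m-1}$ be a smooth regular neighborhood of its image. Write $\hat N=\{\hat\varphi\le0\}$, where $\hat\varphi$ is smooth with regular value $0$. Multiplying $\hat\varphi$ by a positive function, small on $\hat N$ and large on $\{g\ge0\}$, we achieve $\hat\varphi>g$ on the sphere.

Apply Lemma~\ref{lem:6.1}, and regard $\psi$ as a function on $\ell^2$. Put
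$$d_{n+1}=m+3,\qquad g_{n+1}=\hat g(y)+|w|^2,\qquad\cL_{n+1}=\cL_n+r_n^2\psi(\cdot/r_n).$$
Choose $r_n$ so small that $r_nR<a_n/2$, and that the gradient of the added term has norm at most $2^{-n}$ in $C^{0,\alpha_n}$, where $\alpha_n=1-1/(n+2)$. This is possible, because the gradient is $O(r_n)$ while its Lipschitz constant does not depend on $r_n$.

The added term is supported in $\{\|P_nu\|<a_n/2\}$. So the requirements hold at stage $n+1$ for some $a_{n+1}<a_n/2$. By construction, the inclusion $\Gamma_{n+1}\subset\Gamma_n$ corresponds to the projection $K^{n+1}\to K^n$. By (c), $\{\cL_{n+1}<0\}\subset\{\cL_n<0\}$.

Let $\cL=\lim\cL_n$. It is $C^{1,\alpha}$ for all $\alpha<1$. The map $\nabla\cL-2I$ is a uniform limit of compact maps, so it is compact. Near any $u\ne\theta$ we have $\cL=\cL_n$ for large $n$, because $\|P_nu\|\to\|u\|$ and $a_n\to0$. So $\theta$ is the only critical point, and $\{\cL<0\}\subset\{\cL_n<0\}$ for all $n$.

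\noindent{\bf Step 2} (the obstruction). Let $U\subset B_{\ell^2}(a_n)$ be any neighborhood of $\theta$. Then $U^-\subset\Gamma_n$. For $j\ge n$, $\cL=q_j$ on the sphere $S_j$ of radius $3a_j/4$ in $\R^{d_j}$, since all later terms vanish there. For large $j$ we thus have
$$K^j\simeq\Gamma_j\cap S_j\subset U^-\subset\Gamma_n\simeq K^n.$$
The composite is the projection, which has a section. Hence $U^-$ homotopy dominates $K^n$.

Now let $g$ be continuous near a point of $\R^k$. Intersect a strict sublevel set of $g(z)+\|w\|^2$ with the product of an open set in $\R^k$ and a ball in $\ell^2$. The result is open, and its projection to $\R^k$ has convex fibers. So
\begin{equation}\label{e:6.1}
\hbox{it is homotopy equivalent to an open subset of $\R^k$.}
\end{equation}
If $\cL$ were equivalent to such a functional, then for every $n$ some open subset of $\R^k$ would dominate $K^n$. Passing to covering spaces, a $k$-manifold would dominate $\tilde K^n$. But $H_{2n}(\tilde K^n)\ne0$, which is a contradiction for $2n>k$. \hfill$\Box$

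\section{Concluding remarks}

{\bf 1.} The chart in Corollary~\ref{cor:2.2} cannot in general be a diffeomorphism. Take $H=L^2(0,1)$, $X=C[0,1]$ and $\cL(u)=\int_0^1F(u)\,dx$. Here $F$ is smooth and not quadratic, $F(0)=F'(0)=0$ and $1\le F''\le3$. Suppose that $\cL=\|\Psi\|^2$ with $\Psi$ Fr\'echet differentiable at $\theta$. Then $\cL(u)=\|\Psi'(\theta)u\|^2+o(\|u\|^2)$. Taking $u=c\,\mathbf 1_{[0,\delta]}$ and letting $\delta\to0$ shows that $F(c)/c^2$ is constant, which is false.

\medskip\noindent{\bf 2.} Isolatedness is needed in Theorem~\ref{th:2.5}(ii). Let $\psi\ge0$ be smooth, with $\psi(t)=t^2$ near $0$ and for large $|t|$, and with a nondegenerate local maximum at $1$. The functional $\cL(u)=\sum_j4^{-j}\psi(2^ju_j)$ on $\ell^2$ satisfies (S). It has the critical points $x_n=\sum_{j=n}^{2n-1}2^{-j}e_j\to\theta$.

In every small neighborhood of $(x_n,0)$, the set $\{\cL(u)-t^2<\cL(x_n)\}$ retracts onto an $n$-sphere. To see this, project onto the coordinates $u_n,\dots,u_{2n-1},t$; the remaining terms are nonnegative. By (\ref{e:6.1}), $\cL(u)-t^2$ is not equivalent to any $g(z)+\|w\|^2$ with $z\in\R^k$.

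\medskip\noindent{\bf 3.} In Theorems~\ref{th:2.3} and \ref{th:2.5} we claim no regularity of the charts beyond continuity. In Theorem~\ref{th:2.5} the function $g$ is built from the link and is not a restriction of $\cL$. Part (i) of that theorem characterizes splitting with a cone function $g$. If $g$ is only required to be continuous, then (\ref{e:6.1}) shows that the link must have finite shape dimension. We do not know whether this is also sufficient.

\appendix
\section{Several results from topology}\label{app:A}

An {\it $\ell^2$-manifold} is a separable metric space locally homeomorphic to $\ell^2$. A closed subset of a space is a {\it Z-set} if the identity can be approximated arbitrarily closely by maps into its complement. In an $\ell^2$-manifold, compact sets and closed collared sets are Z-sets, and the inclusion of the complement of a Z-set is a homotopy equivalence. See \cite{BP} for this background.

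\begin{enumerate}
\item[\bf (T1)] Every separable Banach space of infinite dimension is homeomorphic to $\ell^2$ (Kadec; see \cite{BP}). The product of $\ell^2$ with a separable completely metrizable ANR is an $\ell^2$-manifold \cite{To}.

\item[\bf (T2)] Every $\ell^2$-manifold embeds as an open subset of $\ell^2$. Every homotopy equivalence between $\ell^2$-manifolds is homotopic to a homeomorphism \cite{He, HS}. In particular, $I^\infty\times\ell^2$ and the unit sphere and closed unit ball of $\ell^2$ are homeomorphic to $\ell^2$.

\item[\bf (T3)] A homeomorphism between Z-sets of an $\ell^2$-manifold, if homotopic to the inclusion, extends to a homeomorphism of the manifold \cite{AM}. With (T2) this gives the following. If a homotopy equivalence between $\ell^2$-manifolds restricts to a homeomorphism between Z-sets, then this restriction extends to a homeomorphism of the manifolds.

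\item[\bf (T4)] The shape of a compact subset of an ANR is represented by the system of its open neighborhoods, and also by an inverse sequence of finite polyhedra \cite{MS}. Two Z-sets in $I^\infty$ have the same shape if and only if their complements are homeomorphic \cite{Cha}.

\item[\bf (T5)] A finitely dominated CW complex whose components have free fundamental groups is homotopy equivalent to a finite polyhedron. Indeed, Wall's obstruction \cite{Wa} lies in the reduced projective class group, which vanishes for free groups \cite{Ba}.

\item[\bf (T6)] Let $X$ be a compact domain with corners of dimension at least six, and let $F:X\to[\delta,T]$ be $C^{1,1}$ with no critical point on $\partial X$. Suppose that $\partial X$ consists of $F^{-1}(\delta)$, $F^{-1}(T)$ and a smooth side on which $F$ restricts to a submersion. Suppose that $X$ and the two levels are simply connected, and that $H_*(X,F^{-1}(\delta))=0$. Then $F$ can be changed on a compact subset of the interior to a $C^{1,1}$ function without critical points.

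For smooth $F$ this is the relative $h$-cobordism theorem \cite{Sm, Mi}. The stated form follows by mollifying $F$ away from $\partial X$ and applying that theorem to a slightly smaller cobordism.
\end{enumerate}

\end{document}
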